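\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Go}{\mathring{\Gamma}}
\newcommand{\jx}{\langle x\rangle}

\title[{\L}ojasiewicz inequalities via the first variation]{{\L}ojasiewicz inequalities for mean convex self-shrinkers via the first variation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhu's {\L}ojasiewicz inequalities for cylinders over round spheres and Abresch--Langer curves, in any codimension. The proof inserts two test fields into the first variation formula for the Gaussian area. It uses no auxiliary curvature quantity and no $W^{2,2}$ estimate, and the inequalities hold without bounds on the derivatives of the curvature.
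\end{abstract}

\maketitle

\section{Introduction}

The Gaussian area of a submanifold $\Sigma^n\subset\R^N$ is $F(\Sigma)=\int_\Sigma\rho$, where $\rho=(4\pi)^{-n/2}\e^{-|x|^2/4}$. Its negative gradient is $\phi=\frac12x^\perp-\bH$, and its critical points are the self-shrinkers, which model singularities of mean curvature flow. Colding and Minicozzi \cite{CM15,CM19} proved {\L}ojasiewicz inequalities for $F$ near round cylinders, using a Simons-type equation for the tensor $\tau=A/|\bH|$. Zhu gave two further proofs, which also cover cylinders over Abresch--Langer curves \cite{AL}: one expands $\phi$ to second order \cite{Z20}, and the other expands $\tau$ \cite{Z21}. More recently, Ghosh \cite{G} and Bamler--Lai \cite{BL} reproved the main application, the uniqueness of round cylindrical tangent flows, by working directly with the flow.

In this note we derive the inequalities of \cite{Z21} from the first variation formula. Fix $\Go^k\subset\R^{k+1}$, either the sphere $\mathbb{S}^k_{\sqrt{2k}}$ or an Abresch--Langer curve, and let $\mathcal{C}_n(\Go)$ be the orbit of $\Go\times\R^{n-k}\subset\R^N$ under $\mathrm{SO}(N)$. All integral norms are weighted by $\rho$, and we put $\delta_R=\e^{-(R-4)^2/4}$.

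\begin{theorem}[{\L}ojasiewicz inequality of the first kind]\label{thm:first}
There are $\epsilon_2,R_0,C>0$ with the following property. Let $0<\epsilon\le\epsilon_2$ and $R\ge R_0$. Suppose that $\Sigma\cap B_R$ is the graph of a normal field $U$ over a member of $\mathcal{C}_n(\Go)$, with
\begin{equation}\label{eq:hyp}
\|U\|_{C^2(B_R)}\le\epsilon,\qquad \|U\|_{L^2(B_R)}\le\epsilon/R .
\end{equation}
Then $\Sigma\cap B_{R-3}$ lies in the graph of a compactly supported normal field $V$ over some $\Gamma\in\mathcal{C}_n(\Go)$, such that $\|V\|_{C^2}\le C\epsilon$ and, for every $a\in(0,1)$,
\[
\|V\|_{W^{1,2}}^2\le C(a)\left(\|\phi\|_{L^1(B_R)}^{a}+\|\phi\|_{L^2(B_R)}^{2a}+\delta_R^{a}\right).
\]
If also $|\nabla A|\le C_1$ on $\Sigma\cap B_R$, then $\|V\|_{C^{2,\alpha}}\le C(C_1)\,\epsilon^{1-\alpha}$ for $\alpha\in(0,1)$.
\end{theorem}

\begin{theorem}[{\L}ojasiewicz inequality of the second kind]\label{thm:second}
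If $\Sigma$ is as in Theorem \ref{thm:first} and has entropy $\lambda(\Sigma)\le\lambda_0$, then
\[
|F(\Sigma)-F(\Go)|\le C(\lambda_0)\left(\|\phi\|_{L^2(B_R)}^{3/2}+\delta_R\right).
\]
\end{theorem}

These imply the inequalities of \cite[Theorems 1.1 and 1.2]{Z21}. The hypotheses there are $\|U\|_{C^2(B_R)}\le\epsilon_2$ and $\|U\|_{L^2(B_R)}^2\le\e^{-R^2/8}$, which give \eqref{eq:hyp} for large $R$, together with bounds on the entropy and on $\nabla^jA$ for $j\le l$. The conclusions there have error terms larger than ours, and exponents $a_l$ and $3a_l/2$ with $a_l\nearrow1$. To obtain them, take $a=a_l$ and note that $\|\phi\|_{L^2(B_R)}$ is bounded under \eqref{eq:hyp}.

One side condition in \cite[Theorem 1.1]{Z21} needs a correction. The bound $\|V\|_{C^{2,\alpha}}\le\epsilon_1$ is asserted there with $\epsilon_2$ chosen before $\epsilon_1$, and in that order it is false (Remark \ref{rmk:order}). Theorem \ref{thm:first} gives this bound when $\epsilon_2$ is chosen after $\epsilon_1$ and $C_1$. The two inequalities themselves need no such change.

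The closest earlier work is \cite{Z20}, and we keep its plan: rotate and cut off, split the graph into a Jacobi field $J$ and a remainder $h$, control $h$ at first order, and control $J$ by an obstruction at second order. That plan draws on \cite{ELS} and on \cite{CM19}, from which we also take the use of the quadratic growth of $J$. Projection onto the quadratic Hermite modes is likewise standard for flows near a cylinder; see \cite{BL}, and \cite{SX}, where an integration by parts reduces the error terms to $W^{1,2}$ norms.

The simplification comes from expanding the integrand of $F$, rather than $\phi$ or $\tau$. Over a cylinder this integrand involves only $V$ and $\nabla V$, and it does not depend on the position along the axis. Thus neither second derivatives nor growing coefficients appear in the nonlinear terms, and these are handled by the pointwise inequality \eqref{eq:split}. The obstruction is read off from the expansion of one determinant, and a single explicit Jacobi field detects it.

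Section \ref{sec:prelim} describes the Jacobi fields, and Section \ref{sec:var} contains the expansion. The estimates for entire graphs are proved in Section \ref{sec:entire} and localised in Section \ref{sec:main}. The earlier proofs quote the nondegeneracy of the Abresch--Langer curves from \cite{BS}; we include a direct proof in Appendix \ref{sec:AL}.

\section{Preliminaries}\label{sec:prelim}

Submanifolds are smooth and properly immersed, and $\bH=-\tr A$. On normal fields, $\nabla$ is the normal connection, $A^V=\langle A,V\rangle$, $|V|_1=|V|+|\nabla V|$ and $\|V\|_{W^{1,2}}=\||V|_1\|_{L^2}$. The graph $\Gamma_V$ is the immersion $x+V$, and $\phi_V$ is its shrinker quantity, pulled back to $\Gamma$. In Theorem \ref{thm:first} it is understood that the domain of $U$ contains the part of the cylinder in $B_{R-1}$. We write $\jx=(1+|x|^2)^{1/2}$. Constants depend only on $\Go$, $n$, $N$ and any parameters shown.

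\subsection{Mean convex cylinders}

From now on $\Gamma=\Go\times\R^{n-k}$, and $x=(\mathring{x},y,z)\in\R^{k+1}\times\R^{n-k}\times\R^{N-n-1}$. By an Abresch--Langer curve we mean a closed shrinking plane curve other than a circle; its curvature is positive. For both kinds of cross-section,
\begin{equation}\label{eq:A}
\bH=\tfrac12x^\perp=H\bN,\qquad H>0,\qquad A=-\tfrac1k\,\mathring{g}\,\bH,
\end{equation}
where $\mathring g$ is the metric of $\Go$. The fields $\bN$ and $\partial_{z_\beta}$ form a parallel orthonormal frame of the normal bundle.

We use two elementary facts about the weight. If $|g|\le C\jx^4$ on $\Gamma$ and $a\in(0,1)$, then H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|\jx^2g\|_{L^1}\le\|g\|_{L^1}^a\,\|\jx^{2/(1-a)}g\|_{L^1}^{1-a}\le C(a)\|g\|_{L^1}^a .
\end{equation}
If $M^n$ satisfies $|M\cap B_r|\le C_0r^n$ for $r\ge1$, then summing over unit annuli gives
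\begin{equation}\label{eq:tail}
\int_{M\setminus B_{R-3}}\jx^3\rho\le CC_0\,\delta_R\qquad(R\ge4).
\end{equation}
This applies to $C^1$-small graphs over $\Gamma$. It also applies, with $C_0=C\lambda_0$, whenever the entropy $\lambda(M)=\sup_{s>0,\,x_0}F(s(M-x_0))$ is at most $\lambda_0$.

\subsection{Jacobi fields}

Let $\mathcal{L}=\Delta-\frac12\nabla_{x^T}$. The Jacobi operator of $\Gamma$ is $L=\mathcal{L}+\frac12+\langle\cdot,A_{ij}\rangle A_{ij}$, and the associated bilinear form on $W^{1,2}$ is
\[
B(V,W)=\int_\Gamma\left(\langle\nabla V,\nabla W\rangle-\langle A^V,A^W\rangle-\tfrac12\langle V,W\rangle\right)\rho .
\]
We recall the standard identities $L\bH=\bH$, $\mathcal{L}x=-\frac12x$, and $Lv^\perp=\frac12v^\perp$ for constant $v$ (see \cite{CM12}). The next proposition is known \cite{CM19,Z20}.

\begin{proposition}\label{prop:jacobi}
The operator $L$ has discrete spectrum. Its kernel is an orthogonal sum $\K=\K_0\oplus\K_1$, where each element of $\K_0$ has the form $(\theta x)^\perp$ with $\theta\in\mathfrak{so}(N)$, and
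\[
\K_1=\left\{q(y)\bH:\ q\in\operatorname{span}\{y_iy_j-2\delta_{ij}\}\right\}.
\]
In particular, $|J|_1\le C\jx^2\|J\|_{L^2}$ for all $J\in\K$.
\end{proposition}

\begin{proof}
We have $L=\mathring L+\mathcal{L}_y$, where $\mathring L$ acts on the compact factor. The Hermite polynomials form an eigenbasis of $\mathcal{L}_y$, with eigenvalue $-j/2$ in degree $j$. So the spectrum is discrete, and $\K$ is spanned by products of a Hermite polynomial of degree $j$ and a solution of $\mathring LW=\frac j2W$.

On the $\bN$-component, $\mathring L=\mathcal{L}+\frac12+H^2/k$. Since $H>0$, the top eigenvalue is $1$ and is simple. The $\frac12$-eigenspace is spanned by the $\partial_{\mathring x_i}^\perp$. The kernel is trivial for the sphere, and is spanned by the rotation field for the curve. On each $\partial_{z_\beta}$-component, $\mathring L=\mathcal{L}+\frac12$. The top eigenvalue is $\frac12$, attained by the constants, and the kernel is spanned by the $\mathring x_i$.

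For the sphere, these lists are complete because $\Delta$ has eigenvalues $0,-\frac12,-1-\frac1k,\dots$. For the curve, they are complete by Lemma \ref{lem:AL} and because a second order ODE has only two independent solutions.

Thus $j=2$ gives $\K_1$. The degrees $j\le1$ give the rotation field of the curve and the fields $\mathring x_i\partial_{z_\beta}$, $y_l\partial_{z_\beta}$, $y_l\partial_{\mathring x_i}^\perp$. Each of these is the normal part of an infinitesimal rotation, and we let $\K_0$ be their span.
\end{proof}

\begin{corollary*}
\end{corollary*}
\begin{lemma}\label{lem:linear}
If $h\in W^{1,2}$ is $L^2$-orthogonal to $\K$, then
\[
\|h\|_{W^{1,2}}\le C\sup\{B(h,W):\|W\|_{W^{1,2}}\le1\}.
\]
\end{lemma}

\begin{proof}
Write $h=\sum h_j$ with $-Lh_j=\mu_jh_j$ and distinct $\mu_j$, and put $W=\sum\operatorname{sgn}(\mu_j)h_j$. Both $\|h\|_{W^{1,2}}^2$ and $\|W\|_{W^{1,2}}^2$ are comparable to $\sum(1+|\mu_j|)\|h_j\|_{L^2}^2$. So is $B(h,W)=\sum|\mu_j|\|h_j\|_{L^2}^2$, since the $\mu_j$ are bounded away from zero.
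\end{proof}

\section{Variation analysis}\label{sec:var}

\subsection{The Gaussian area of a graph}

Let $V$ be a smooth, compactly supported normal field on $\Gamma$ with $\|V\|_{C^2}$ small. In an orthonormal tangent frame, set $S=-A^V$ and $G_{ij}=\langle\nabla_iV,\nabla_jV\rangle$. The metric of $\Gamma_V$ is $(I+S)^2+G$. By \eqref{eq:A} we have $\frac14|x+V|^2=\frac14|x|^2+\tr S+\frac14|V|^2$. Hence
\[
F(\Gamma_V)=\int_\Gamma f\rho,\qquad f=\det\left((I+S)^2+G\right)^{1/2}\e^{-\tr S-|V|^2/4}.
\]
Here $f$ is a smooth function of $(V,\nabla V)$ and of the point of the compact factor $\Go$. Its Taylor remainders are therefore uniform on $\Gamma$. We may assume that $\frac12\le f\le2$, so that integrals over $\Gamma$ and $\Gamma_V$ are comparable. Since
\[
\log f=\tr\log(I+S)-\tr S-\tfrac14|V|^2+\tfrac12\tr\left((I+S)^{-2}G\right)+O(|G|^2),
\]
we find $f=1+f_2+f_3+O(|V|_1^4)$, with quadratic and cubic terms
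\[
f_2=\tfrac12\left(|\nabla V|^2-|A^V|^2-\tfrac12|V|^2\right),\qquad f_3=\tfrac13\tr S^3-\tr(SG).
\]
Define $T(V,W)=\frac{d}{dt}\big|_{t=0}\int_\Gamma f_3(V+tW)\rho$. This makes sense whenever $|V|_1$ and $|W|_1$ grow polynomially. Its integrand is quadratic in $(V,\nabla V)$ and linear in $(W,\nabla W)$, with bounded coefficients.

\begin{lemma}\label{lem:weak}
For all $W\in W^{1,2}$ and $\Psi\in\K$,
\begin{align}
|B(V,W)|&\le C\int_\Gamma\left(|\phi_V|+|V|_1^2\right)|W|_1\,\rho,\label{eq:weak1}\\
|T(V,\Psi)|&\le C\int_\Gamma\left(|\phi_V|+|V|_1^3\right)|\Psi|_1\,\rho,\label{eq:weak2}\\
|F(\Gamma_V)-F(\Gamma)|&\le\tfrac12|B(V,V)|+C\int_\Gamma|V|_1^3\,\rho.\label{eq:weak0}
\end{align}
\end{lemma}

\begin{proof}
The first variation formula for the family $\Gamma_{V+tW}$ reads
\[
\int_\Gamma Df(V)[W]\,\rho=-\int_\Gamma\langle\phi_V,W\rangle f\rho .
\]
Both integrands vanish off the support of $V$, so this extends from smooth, compactly supported $W$ to all $W\in W^{1,2}$. The term $f_2$ contributes $B(V,W)$ to the left side, and $f_3$ contributes $T(V,W)$. Expanding $Df$ to first order gives \eqref{eq:weak1}. Expanding to second order and using $B(V,\Psi)=0$ gives \eqref{eq:weak2}. Integrating the expansion of $f$ gives \eqref{eq:weak0}.
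\end{proof}

\subsection{The obstruction}

Put $q_0=|y|^2-2(n-k)$, and from now on let $\Psi=q_0\bH\in\K_1$.

\begin{proposition}\label{prop:obstruction}
For every $J\in\K_1$ we have $T(J,\Psi)=\frac4k\int_\Gamma H^2|J|^2\rho$.
\end{proposition}

\begin{proof}
For a field $q(y)\bH$, equation \eqref{eq:A} gives $S=\frac1kqH^2\mathring g$. The $y$-derivatives therefore drop out of $\tr(SG)$, and
\[
f_3(q\bH)=\frac{q^3}{3k}\left(\frac{H^6}{k}-3H^2|\nabla H|^2\right).
\]
Multiplying the equation $\mathcal{L}H+H^3/k=H/2$ by $H^3\rho$ and integrating over $\Go$ shows that $\int_{\Go}(H^6/k-3H^2|\nabla H|^2)\rho=\frac12\int_{\Go}H^4\rho$. Hence $\int_\Gamma f_3(q\bH)\rho=\frac1{6k}\int_\Gamma q^3H^4\rho$. For $J=q\bH$ it follows that
\[
T(J,\Psi)=\frac1{2k}\int_\Gamma q^2q_0H^4\rho .
\]
Let $\gamma=\e^{-|y|^2/4}$ on $\R^{n-k}$, so that $q_0\gamma=-2\operatorname{div}(y\gamma)$. Since $\int q\gamma=0$ and $y\cdot\nabla q-2q$ is constant,
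\[
\int q^2q_0\,\gamma=4\int q\,(y\cdot\nabla q)\,\gamma=8\int q^2\gamma .\qedhere
\]
\end{proof}

Up to a constant factor, the integral over $\Go$ in this proof is the invariant $B_1(\Go)$ of \cite{Z20}.

\section{Estimates for entire graphs}\label{sec:entire}

In this section $V$ is a smooth, compactly supported normal field on $\Gamma$ with
\begin{equation}\label{eq:gauge}
\|V\|_{C^2}\le\epsilon_0,\qquad V\perp\K_0\ \text{ in }L^2,
\end{equation}
where $\epsilon_0>0$ is a sufficiently small constant. In particular $|\phi_V|\le C\jx$. Write $V=J+h$ with $J\in\K_1$ and $h\perp\K$, and set
\[
\Phi=\int_\Gamma\jx^2|\phi_V|\,\rho,\qquad E=\int_\Gamma\jx^2|h|_1^2\,\rho .
\]
We have $\|J\|_{L^2}\le\|V\|_{L^2}\le C\epsilon_0$, so Proposition \ref{prop:jacobi} gives $|h|_1\le C\jx^2$. At each point $|V|_1\le\epsilon_0$, and either $|V|_1\le2|J|_1$ or $|V|_1\le2|h|_1$. Therefore
\begin{equation}\label{eq:split}
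|V|_1^2\le4|J|_1^2+2\epsilon_0|h|_1,\qquad |V|_1^3\le8|J|_1^3+4\epsilon_0|h|_1^2 .
\end{equation}

\subsection{First order estimate}

\begin{lemma}\label{lem:h}
$\|h\|_{W^{1,2}}\le C\left(\|\phi_V\|_{L^2}+\|J\|_{L^2}^2\right)$.
\end{lemma}

\begin{proof}
Since $B(h,\cdot)=B(V,\cdot)$, Lemma \ref{lem:linear}, \eqref{eq:weak1} and \eqref{eq:split} give
\[
\|h\|_{W^{1,2}}\le C\left(\|\phi_V\|_{L^2}+\||V|_1^2\|_{L^2}\right)\le C\left(\|\phi_V\|_{L^2}+\|J\|_{L^2}^2+\epsilon_0\|h\|_{W^{1,2}}\right).
\]
The last term is absorbed when $\epsilon_0$ is small.
\end{proof}

\subsection{Second order estimate}

\begin{lemma}\label{lem:J}
$\|J\|_{L^2}^2\le C(\Phi+E)$.
\end{lemma}

\begin{proof}
Since $|\Psi|_1\le C\jx^2$, the estimates \eqref{eq:weak2} and \eqref{eq:split} give
\[
|T(V,\Psi)|\le C\left(\Phi+\|J\|_{L^2}^3+E\right).
\]
As $T(\cdot,\Psi)$ is quadratic,
\[
|T(V,\Psi)-T(J,\Psi)|\le C\int_\Gamma\jx^2\left(|J|_1|h|_1+|h|_1^2\right)\rho\le C\left(\|J\|_{L^2}E^{1/2}+E\right).
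\]
Proposition \ref{prop:obstruction} and $\min H>0$ now yield
\[
\|J\|_{L^2}^2\le C\left(\Phi+E+\|J\|_{L^2}E^{1/2}+\|J\|_{L^2}^3\right).
\]
We absorb the last two terms, using Young's inequality and $\|J\|_{L^2}\le C\epsilon_0$.
\end{proof}

\subsection{Estimates by $\phi$}

\begin{theorem}\label{thm:entire}
If $V$ satisfies \eqref{eq:gauge}, then for every $a\in(0,1)$,
\begin{align}
\|V\|_{W^{1,2}}^2&\le C(a)\left(\Phi+\|\phi_V\|_{L^2}^{2a}\right),\label{eq:entire1}\\
|F(\Gamma_V)-F(\Gamma)|&\le C\left(\Phi^{3/2}+\|\phi_V\|_{L^2}^2\right).\label{eq:entire2}
\end{align}
\end{theorem}

\begin{proof}
Applying \eqref{eq:holder} to $g=|h|_1^2$ gives $E\le C(a)\|h\|_{W^{1,2}}^{2a}$. First take $a=\frac23$. By Lemmas \ref{lem:h} and \ref{lem:J},
\[
\|J\|_{L^2}^2\le C\left(\Phi+\|\phi_V\|_{L^2}^{4/3}+\|J\|_{L^2}^{8/3}\right).
\]
We fix $\epsilon_0$ small enough to absorb the last term, and obtain
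\begin{equation}\label{eq:Jfinal}
\|J\|_{L^2}^2\le C\left(\Phi+\|\phi_V\|_{L^2}^{4/3}\right)\le C\|\phi_V\|_{L^2}.
\end{equation}
Lemma \ref{lem:h} then gives $\|h\|_{W^{1,2}}\le C\|\phi_V\|_{L^2}$. Hence $E\le C(a)\|\phi_V\|_{L^2}^{2a}$ for every $a\in(0,1)$. By Lemma \ref{lem:J} we have $\|V\|_{W^{1,2}}^2\le C(\|J\|_{L^2}^2+E)\le C(\Phi+E)$, which proves \eqref{eq:entire1}.

Next, $B(V,V)=B(h,h)$, so \eqref{eq:weak0} and \eqref{eq:split} give
\[
|F(\Gamma_V)-F(\Gamma)|\le C\left(\|h\|_{W^{1,2}}^2+\|J\|_{L^2}^3\right).
\]
The bound for $h$ and the first inequality in \eqref{eq:Jfinal} now prove \eqref{eq:entire2}.
\end{proof}

\section{The {\L}ojasiewicz inequalities}\label{sec:main}

It remains to arrange \eqref{eq:gauge} by a rotation and a cutoff. We first record how a small perturbation of $\Gamma$ is rewritten as a normal graph.

\begin{lemma}\label{lem:graph}
Let $Y:\Gamma\to\R^N$ be smooth and compactly supported, with $\|Y\|_{C^2}$ small. Then $x+Y$ is a reparametrisation of $\Gamma_V$ for a compactly supported normal field $V$, which depends continuously on $Y$. Moreover $\|V\|_{C^2}\le C\|Y\|_{C^2}$ and $\|V\|_{C^3}\le C(1+\|Y\|_{C^3})$, and at each point
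\[
|V-Y^\perp|\le C\|Y\|_{C^2}|Y^T| .
\]
\end{lemma}

\begin{proof}
For $p\in\Gamma$ and small $v\in\R^N$, the implicit function theorem gives a unique point $\sigma(p,v)\in\Gamma$, intrinsically close to $p$, at which $\nu(p,v)=x(p)+v-x(\sigma(p,v))$ is normal. The construction commutes with translations in $y$, so the smooth maps $\sigma$ and $\nu$ have uniformly bounded derivatives. If $v$ is normal at $p$, then $\sigma=p$ and $\nu=v$. Also $\partial_v\nu(p,0)$ is the normal projection. Hence
\[
\dist(\sigma(p,v),p)\le C|v^T|,\qquad|\nu(p,v)-v^\perp|\le C|v||v^T| .
\]
The map $\Theta(p)=\sigma(p,Y(p))$ is $C^2$-close to the identity and equals it outside a compact set, so it is a diffeomorphism. Define $V$ by $V(\Theta(p))=\nu(p,Y(p))$. Continuity in $Y$ and the $C^2$ and $C^3$ bounds follow from the chain rule. The pointwise bound follows from the last display and $|V(p)-V(\Theta(p))|\le C\|V\|_{C^1}\dist(\Theta(p),p)$.
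\end{proof}

\begin{proposition}\label{prop:rotate}
Let $\Sigma\cap B_R$ be the graph over $\Gamma$ of a field $U$ satisfying \eqref{eq:hyp}, with $\epsilon$ small and $R$ large. Then there are $O\in\mathrm{SO}(N)$ and a compactly supported normal field $V\perp\K_0$ such that $\Gamma_V$ and $O\Sigma$ coincide in $B_{R-3}$. Moreover $\|V\|_{C^2}\le C\epsilon$ and $\|V\|_{C^3}\le C(1+\|U\|_{C^3(B_R)})$.
\end{proposition}

\begin{proof}
Let $\chi:\Gamma\to[0,1]$ be a cutoff function with $\|\chi\|_{C^3}\le C$, equal to $1$ in $B_{R-2}$ and supported in $B_{R-1}$. Fix a linear map $K\mapsto\theta_K$ from $\K_0$ to $\mathfrak{so}(N)$ with $(\theta_Kx)^\perp=K$. For $K$ in the ball $D=\{K\in\K_0:\|K\|_{L^2}\le2\epsilon/R\}$, set
\[
Y_K=\chi\left(\e^{\theta_K}(x+U)-x\right)=\chi U+\chi(\e^{\theta_K}-I)(x+U).
\]
Then $\|Y_K\|_{C^2}\le C\epsilon$ and $\|Y_K\|_{C^3}\le C(1+\|U\|_{C^3(B_R)})$, so Lemma \ref{lem:graph} gives a normal field $V_K$ with the required bounds. The maps $x+Y_K$ and $\e^{\theta_K}(x+U)$ agree where $|x|\le R-2$, and elsewhere both take values outside $B_{R-3}$. So $\Gamma_{V_K}$ and $\e^{\theta_K}\Sigma$ coincide in $B_{R-3}$.

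We now choose $K$. The formula for $Y_K$ gives
\[
|Y_K^T|\le C\jx\|K\|_{L^2},\qquad|Y_K^\perp-\chi U-\chi K|\le C\epsilon\jx\|K\|_{L^2}.
\]
Also $\|(1-\chi)K\|_{L^2}\le CR^{-1}\|\jx K\|_{L^2}\le CR^{-1}\|K\|_{L^2}$. By the pointwise bound in Lemma \ref{lem:graph},
\[
\|V_K-K\|_{L^2}\le\|\chi U\|_{L^2}+C(\epsilon+R^{-1})\|K\|_{L^2}\le2\epsilon/R,
\]
provided $C(\epsilon+R^{-1})\le\frac12$. Let $\pi_{\K_0}$ be the orthogonal projection onto $\K_0$. We have shown that the continuous map $K\mapsto\pi_{\K_0}(K-V_K)$ sends $D$ into itself. By Brouwer's theorem it has a fixed point $K$, and there $\pi_{\K_0}V_K=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:first} and \ref{thm:second}]
Both statements are invariant under rotations. By Proposition \ref{prop:rotate} we may therefore assume that $\Sigma$ coincides in $B_{R-3}$ with $\Gamma_V$, where $V\perp\K_0$ and $\|V\|_{C^2}\le C\epsilon\le\epsilon_0$. Since $|\phi_V|\le C\jx$, the tail estimate \eqref{eq:tail} gives
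\begin{equation}\label{eq:cutoff}
\|\phi_V\|_{L^s}^s\le C\left(\|\phi\|_{L^s(B_R)}^s+\delta_R\right)\qquad(s=1,2).
\end{equation}
By \eqref{eq:holder} we have $\Phi\le C(a)\|\phi_V\|_{L^1}^a$. So \eqref{eq:entire1} and \eqref{eq:cutoff} prove the inequality of Theorem \ref{thm:first}.

Suppose that $|\nabla A|\le C_1$. Differentiating $A_{ij}=(\partial_i\partial_j(x+U))^\perp$ shows that the part of $\nabla^3U$ normal to $\Sigma$ is bounded by $C(1+C_1)$. The normal spaces of $\Sigma$ and $\Gamma$ are close, so the same bound holds for $\nabla^3U$. Hence $\|V\|_{C^3}\le C(1+C_1)$, and $\|V\|_{C^{2,\alpha}}\le C\|V\|_{C^2}^{1-\alpha}\|V\|_{C^3}^\alpha\le C(C_1)\epsilon^{1-\alpha}$.

For Theorem \ref{thm:second}, we apply \eqref{eq:tail} to $\Sigma$ and to $\Gamma_V$, and use the Cauchy--Schwarz inequality in $B_{R-3}$. This gives
\[
|F(\Sigma)-F(\Gamma_V)|\le C(\lambda_0)\delta_R,\qquad\Phi\le C\left(\|\phi\|_{L^2(B_R)}+\delta_R\right).
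\]
Since $F(\Gamma)=F(\Go)$, the estimates \eqref{eq:entire2} and \eqref{eq:cutoff} yield
\[
|F(\Sigma)-F(\Go)|\le C(\lambda_0)\left(\|\phi\|_{L^2(B_R)}^{3/2}+\|\phi\|_{L^2(B_R)}^2+\delta_R\right).
\]
The middle term is bounded by a multiple of the first, because $\|\phi\|_{L^2(B_R)}\le C$.
\end{proof}

\begin{remark}\label{rmk:order}
The bound $\|V\|_{C^{2,\alpha}}\le\epsilon_1$ cannot hold for all $\epsilon_1$ with $\epsilon_2$ fixed. Let $\Sigma$ be the graph of $U=b(y-R+10)\bN$ over $\mathbb{S}^1_{\sqrt2}\times\R$, where $b\in C_c^\infty(-1,1)$ is a fixed nonzero function with $\|b\|_{C^2}\le\epsilon_2$. For large $R$ we have $\|U\|_{L^2}^2\le\e^{-R^2/8}$. The entropy and all the $|\nabla^jA|$ are bounded independently of $R$. However, at some point of $B_{R-6}$ the Gauss curvature of $\Sigma$ takes a nonzero value independent of $R$. On a graph of $C^2$ norm at most $\epsilon_1$ over any cylinder in $\mathcal{C}_2(\mathbb{S}^1_{\sqrt2})$, the Gauss curvature is $O(\epsilon_1)$.
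\end{remark}

\begin{remark}
The constants can be taken independent of $N$. The $z$-components of $V$ enter $f$ only through $|V|^2$ and $G$, and the map $\sigma$ of Lemma \ref{lem:graph} does not involve them. The bounds for $L$, $\K$ and $\theta_K$ hold for each $z$-component separately, and add in squares.
\end{remark}

\appendix

\section{Nondegeneracy of the Abresch--Langer curves}\label{sec:AL}

The following fact is proved by Baldauf and Sun \cite{BS}. We give a direct ODE argument.

\begin{lemma}\label{lem:AL}
On an Abresch--Langer curve in $\R^2$, the kernel of the Jacobi operator is spanned by the rotation field.
\end{lemma}

\begin{proof}
Parametrise the curve by its tangent angle $\vartheta$, let $\kappa$ be the curvature, and put $\xi=\sqrt2\,\kappa$. The support function is $2\kappa$, and $\mathcal{L}=\kappa^2\partial_\vartheta^2$. So the shrinker equation and the Jacobi equation become
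\[
\xi''+\xi=\xi^{-1},\qquad u''+(1+\xi^{-2})u=0,
\]
and the rotation field is a multiple of $\xi'\not\equiv0$. Let $0$ be a minimum point of $\xi$ and let $\omega$ be the next critical point. Then $\xi$ is even and $2\omega$-periodic, and $\xi'>0$ on $(0,\omega)$.

If the lemma fails, then every solution of the Jacobi equation is periodic. Let $u$ be the even solution with $u(0)=1$. The solution $u(\cdot+2\omega)-u$ has zero Wronskian with $\xi'$, so it equals $c\xi'$ for some constant $c$. Then $u(\cdot+2j\omega)=u+jc\xi'$ for all $j$, which forces $c=0$. Thus $u$ is even and $2\omega$-periodic, and $u'(\omega)=0$.

The function $w=\xi u'-\xi'u$ vanishes at $0$ and $\omega$, and satisfies
\[
w'=-2u/\xi,\qquad w''+2\xi^{-2}w=0 .
\]
By Sturm's separation theorem, $u$ has exactly one zero in $(0,\omega)$. By Rolle's theorem, $w$ has none. So $w$ is the first Dirichlet eigenfunction of $-\partial_\vartheta^2-2\xi^{-2}$ on $(0,\omega)$, with eigenvalue $0$. Testing this operator on $\xi'$, and using that $\xi'$ solves the Jacobi equation, we get
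\[
0\le\int_0^\omega\left((\xi'')^2-2\xi^{-2}(\xi')^2\right)d\vartheta=\int_0^\omega(1-\xi^{-2})(\xi')^2\,d\vartheta .
\]
On the other hand, $(\xi')^2=P(\log\xi)$, where $P(s)=c_0+2s-\e^{2s}$ is concave and $P(0)>0$. With $P_+=\max(P,0)$, the substitution $\xi=\e^s$ turns the last integral into
\[
\int_{\R}2\sinh s\,\sqrt{P_+(s)}\,ds=\int_0^\infty2\sinh s\left(\sqrt{P_+(s)}-\sqrt{P_+(-s)}\right)ds .
\]
This is negative, because $P(-s)-P(s)=2\sinh2s-4s>0$ for $s>0$. We have reached a contradiction.
\end{proof}

\end{document}
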